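\documentclass[12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\PSp}{\operatorname{PSp}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\PSO}{\operatorname{PSO}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\HSpin}{\operatorname{HSpin}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Cyc}{\mathfrak{C}}
\newcommand{\kk}{\mathrm{k}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{propos}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
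\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{Exponential growth of Cayley degrees of simple algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every dominant equivariant rational map from $\PSp_{2n}$ to its Lie algebra has degree at least $\binom{n-1}{\lfloor n/2\rfloor}$, which is optimal up to a factor $\sqrt{2n}$. Consequently, the largest Cayley degree of a simple group of rank $n$ is $2^{n-O(\log n)}$. We obtain similar bounds for projective orthogonal and half-spin groups of even rank, and show that the Cayley degree of $E_8$ is at least $135$.
\end{abstract}

\maketitle

\section{Introduction}

The ground field $\kk$ is algebraically closed and has characteristic zero. Let $G$ be a connected linear algebraic group with Lie algebra $\mathfrak g$. It acts on itself by conjugation and on $\mathfrak g$ by the adjoint representation. For $G=\SO_n$ or $\Sp_{2n}$ the Cayley transform $g\mapsto(1-g)(1+g)^{-1}$ identifies these two actions birationally. For most groups no such identification exists, and one has to allow maps of higher degree.

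\begin{definition}
A \emph{generalized Cayley map} is a dominant $G$-equivariant rational map $G\dashrightarrow\mathfrak g$. The \emph{Cayley degree} $\Cay(G)$ is the least degree of such a map. If $\Cay(G)=1$, then $G$ is called a \emph{Cayley group}.
\end{definition}

These notions are due to N.~Lemire, V.~Popov and Z.~Reichstein. In~\cite{LPR1} they showed that generalized Cayley maps always exist and, answering a question of D.~Luna, that the simple Cayley groups are $\SL_3$, $\SO_n$ with $n\neq2,4$, $\Sp_{2n}$ and $\PGL_n$. (A simple group may have a finite centre.) Groups that become Cayley after multiplication by a torus were studied in~\cite{LPR1} and~\cite{BKLR}. Equivariant morphisms $G\to\mathfrak g$ that come from representations were studied by B.~Kostant and P.~Michor~\cite{KM}.

The subject is closely related to finite subgroups of Cremona groups. Let $G$ be reductive of rank $n$. Its Weyl group acts on a maximal torus and on the Lie algebra of this torus, so it has two embeddings into $\operatorname{Cr}_n(\kk)$. They are conjugate exactly when $G$ is a Cayley group. The group $G_2$ was excluded in this way, by a theorem of V.~Iskovskikh~\cite{Isk} on equivariant links between surfaces.

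The problem of finding the Cayley degrees of simple groups is stated in~\cite[Problem 1]{LPR2} and~\cite[Problem 2.1]{Pop}. It is proved in~\cite{LPR2} that $\Cay(\SL_n)\le n-2$ for $n\ge3$, that $\Cay(G_2)=2$, and that $\Cay(\Spin_n)=2$ for $n\ge6$. The only lower bound in these papers is $\Cay(G)\ge2$ for a non-Cayley group, and we know of no better one in the published literature. Three classical series are not covered by the estimates of~\cite{LPR2}: the adjoint groups $\PSp_{2n}$ and $\PSO_{2n}$, and the half-spin groups $\HSpin_{2n}$.

We determine the exponential rate at which the Cayley degree of a simple group can grow with the rank. The largest values occur in these three series.

\begin{theorem}\label{th1}
The following assertions hold.
\begin{enumerate}
\item For every $n\ge2$ one has
$$\binom{n-1}{\lfloor n/2\rfloor}\le\Cay(\PSp_{2n})\le2^{n-1}.$$
The lower bound is attained for $n\le3$. In particular, $\Cay(\PSp_6)=2$ (see Propositions~\ref{prC1}, \ref{prC2} and~\ref{prC3}).
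\item Let $n\ge4$ be even and put $m=2\lfloor n/4\rfloor$. Then
$$\frac12\binom{2m}{m}\le\Cay(\PSO_{2n})\le2^{n-1}.$$
If $n\ge6$, then also $\frac12\binom{2m}{m}\le\Cay(\HSpin_{2n})\le2^n$ (see Proposition~\ref{prD}).
\item A simple group of type $F_4$ or $E_7$ has Cayley degree at least $3$, and $\Cay(E_8)\ge135$ (see Proposition~\ref{prE}).
\item A product of $s$ groups $\Spin_{2n_j+1}$ with all $n_j\ge4$ has Cayley degree exactly $2^s$ (see Proposition~\ref{prB}).
\end{enumerate}
\end{theorem}

\begin{corollary}\label{co1}
For $n\ge9$ the largest Cayley degree of a simple group of rank $n$ lies between $2^{n-1}/\sqrt{2n}$ and $2^n$.
\end{corollary}

Thus the quotient of the Cayley group $\Sp_{2n}$ by its centre of order $2$ has exponentially large Cayley degree.

The lower bounds have a common source. We find a long orbit of valuations of the function field of a maximal torus which, for every generalized Cayley map, restrict to one and the same valuation on the target. Two ingredients are known in other forms. Leading exponents of eigenfunctions at a fixed point of an abelian group of maximal rank occur in the work of Z.~Reichstein and B.~Youssin~\cite{RY}; see also~\cite{BR}, and~\cite{Es} for a related use of dual complexes. Leading homogeneous parts of covariants of an irreducible representation are used by H.~Kraft and G.~Schwarz~\cite{KS}. We prove the versions that we need.

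\begin{remark}
We do not obtain the exact value of $\Cay(\PSp_{2n})$ for $n\ge4$, nor exact values in (2) and (3). Our method requires a subgroup $(\ZZ/2)^n$ in a Weyl group of rank $n$. For this reason it gives no lower bounds in types $A_n$ with $n\ge2$, $D_n$ with odd $n$, and $E_6$.
\end{remark}

\section{Valuations and equivariant maps}

From now on $G$ is a connected semisimple group of rank $n$. All varieties are irreducible and all valuations are trivial on $\kk$. We fix some notation:
\begin{itemize}
\item $T\subset G$ is a maximal torus, $\ft$ is its Lie algebra, and $W$ is the Weyl group;
\item $L$ is the cocharacter lattice of $T$, so that $\ft=L\otimes\kk$; the space $L_\QQ=L\otimes\QQ$ carries a $W$-invariant scalar product;
\item $s_\alpha(x)=x-\alpha(x)\alpha^\vee$ is the reflection of $L_\QQ$ in a root $\alpha$;
\item $\Cyc_2$ is the group of order $2$, and $\Sym_n$ is the symmetric group on $n$ letters.
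\end{itemize}
We choose an isomorphism between $\QQ/\ZZ$ and the roots of unity in $\kk$. It identifies the torsion subgroup of $T$ with $L_\QQ/L$.

The next theorem collects the facts about Cayley degrees that we use.

\begin{theorem}[{\cite[Lemmas 1 and 2, Corollary 1]{LPR2}}]\label{thLPR}
\leavevmode
\begin{enumerate}
\item The number $\Cay(G)$ is the least degree of a dominant $W$-equivariant rational map $T\dashrightarrow\ft$.
\item If $G\to G'$ is an isogeny with kernel of order $d$, then $\Cay(G)\le d\cdot\Cay(G')$.
\item One has $\Cay(G_1\times G_2)\le\Cay(G_1)\Cay(G_2)$.
\end{enumerate}
\end{theorem}

We also use the standard fact that a real valuation of a field $F$ has at most $[K:F]$ extensions to a finite extension $K$ of $F$.

Let $p$ be a smooth point of an $n$-dimensional variety $X$ with local parameters $u_1,\dots,u_n$. A vector $a\in\RR_{\ge0}^n$ defines the \emph{monomial valuation} $v_a$ of $\kk(X)$. On $\mathcal O_{X,p}\subset\kk[[u_1,\dots,u_n]]$ it is given by
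\begin{equation}\label{eq1}
v_a\Big(\sum_\beta c_\beta u^\beta\Big)=\min\{\langle a,\beta\rangle\mid c_\beta\neq0\}.
\end{equation}
The following lemma says that, in the presence of enough involutions, $v_a$ is monomial with respect to many other systems of functions.

\begin{lemma}\label{le1}
Let a group $A\simeq\Cyc_2^n$ act on $X$ and fix $p$, and assume that the parameters $u_i$ are eigenfunctions of $A$. Let $y_1,\dots,y_n\in\kk(X)^*$ be eigenfunctions whose characters $\chi_1,\dots,\chi_n$ form a basis of the character group of $A$. Then for every $a\in\RR^n_{\ge0}$ and every nonzero polynomial $\sum c_\beta y^\beta$ one has
$$v_a\Big(\sum_\beta c_\beta y^\beta\Big)=\min\Big\{\sum_i\beta_iv_a(y_i)\ \Big|\ c_\beta\neq0\Big\}.$$
\end{lemma}
\begin{proof}
Order the elements $\beta\in\ZZ^n$ by comparing the tuples $(\langle a,\beta\rangle,\beta_1,\dots,\beta_n)$ lexicographically. This total order is compatible with addition, and all elements of $\ZZ_{\ge0}^n$ are non-negative. By Dickson's lemma every nonzero power series $f$ has a least exponent $\nu(f)$. Let $\operatorname{in}(f)=cu^{\nu(f)}$ be the corresponding term. The map $\operatorname{in}$ is multiplicative, so $\operatorname{in}$ and $\nu$ extend to $\kk(X)^*$. Then $\nu$ is a valuation with values in $\ZZ^n$, and $v_a(f)=\langle a,\nu(f)\rangle$.

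The group $A$ acts diagonally on the $u_i$, hence commutes with $\operatorname{in}$. So the monomial $u^{\nu(y_i)}$ has character $\chi_i$. A relation $\sum m_i\nu(y_i)=0$ with coprime integers $m_i$ would give $\prod\chi_i^{m_i}=1$, and this forces all $m_i$ to be even. Therefore the vectors $\nu(y_i)$ are linearly independent.

It follows that $\nu$ takes different values on different monomials $y^\beta$. Hence $\nu(\sum c_\beta y^\beta)$ is the least of the $\nu(y^\beta)$ with $c_\beta\neq0$. It remains to apply the non-decreasing function $\langle a,\cdot\rangle$.
\end{proof}

\begin{propos}\label{pr1}
Let a finite group $\Gamma$ act on a smooth affine variety $X$ of dimension $n$, and let $V=V_1\oplus\dots\oplus V_l$ be a faithful $n$-dimensional representation of $\Gamma$, written as a sum of subrepresentations. Let $Z\subset X$ be a smooth closed subvariety with stabilizer $H\subset\Gamma$. Assume that
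\begin{enumerate}
\item $H$ contains a subgroup $A\simeq\Cyc_2^n$ that has a fixed point on $Z$;
\item each $V_j$ is an irreducible representation of $H$.
\end{enumerate}
Then every dominant $\Gamma$-equivariant rational map $X\dashrightarrow V$ has degree at least $[\Gamma:H]$.
\end{propos}
\begin{proof}
Use the map to regard $\kk(V)$ as a $\Gamma$-invariant subfield of $\kk(X)$. Let $v$ be the order of vanishing along $Z$, and let $w$ be its restriction to $\kk(V)$.

Let $p\in Z$ be fixed by $A$. By complete reducibility there are local parameters $u_1,\dots,u_n$ at $p$ which are eigenfunctions of $A$ and such that $u_1,\dots,u_c$ generate the ideal of $Z$ in $\mathcal O_{X,p}$. Then $v=v_a$, where the first $c$ coordinates of $a$ equal $1$ and the others equal $0$.

The valuation $v$ is $H$-invariant, hence so are the subspaces $\{y\in V_j^*\mid v(y)\ge r\}$. By irreducibility, $v$ takes a single value $r_j$ on $V_j^*\setminus\{0\}$. Choose a basis of eigenvectors of $A$ in each $V_j^*$. Since $V$ is faithful, the characters of these $n$ vectors form a basis of the character group of $A$. Grade the ring $\kk[V]$ by giving $V_j^*$ the weight $r_j$. By Lemma~\ref{le1}, the value of $w$ on a nonzero polynomial is the least weight of its nonzero homogeneous components. This grading is preserved by $\Gamma$. So $w$ is invariant under the whole group $\Gamma$.

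Consequently, the order of vanishing along each subvariety $\gamma Z$, $\gamma\in\Gamma$, is an extension of $w$ to $\kk(X)$. Different subvarieties give different valuations. Hence $[\kk(X):\kk(V)]\ge[\Gamma:H]$.
\end{proof}

For a maximal torus the hypotheses can be read off from the root datum.

\begin{corollary}\label{co2}
Let $\alpha_1,\dots,\alpha_n$ be pairwise orthogonal roots of $G$, and let $E\subset L_\QQ$ be spanned by $\alpha_1^\vee,\dots,\alpha_r^\vee$ for some $r\le n$. Let $W_0\subset W$ be a subgroup that acts trivially on $E^\perp$ and contains $s_{\alpha_1},\dots,s_{\alpha_r}$. Let $M$ be either $L\cap E$ or the orthogonal projection of $L$ to $E$. Suppose that $x\in E$ satisfies $\alpha_i(x)\in\ZZ$ for all $i$, and that the stabilizer of the class $x+M$ in $W_0$ acts irreducibly on $E\otimes\kk$. Then $\Cay(G)$ is at least the length of the $W_0$-orbit of $x+M$ in $E/M$.

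If such data are given for groups $G_1,\dots,G_s$, then $\Cay(G_1\times\dots\times G_s)$ is at least the product of the lengths of the orbits.
\end{corollary}
\begin{proof}
Let $A\simeq\Cyc_2^n$ be generated by all the reflections $s_{\alpha_i}$, and let $\Gamma$ be generated by $W_0$ and $A$. The group $\Gamma$ preserves each summand of
$$\ft=(E\otimes\kk)\oplus\kk\alpha_{r+1}^\vee\oplus\dots\oplus\kk\alpha_n^\vee.$$
The point $p=x+L$ of $T$ is fixed by $A$, because $\alpha_i(x)\alpha_i^\vee\in L$.

For the first choice of $M$ let $S\subset T$ be trivial. For the second choice let $S$ be the subtorus with cocharacter lattice $L\cap E^\perp$. In both cases $S$ is $\Gamma$-invariant, and two vectors of $E$ define the same coset of $S$ if and only if their difference lies in $M$. So the $\Gamma$-orbit of $Z=pS$ is identified with the $W_0$-orbit of $x+M$. Now apply Proposition~\ref{pr1} and Theorem~\ref{thLPR}(1).

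For the last assertion apply the same proposition to the products of the groups $\Gamma$, of the groups $A$ and of the subvarieties $Z$ constructed for the factors.
\end{proof}

\section{Case $C_n$}

In this section $G=\PSp_{2n}$ with $n\ge2$. Then $T=\widetilde T/\{\pm1\}$, where $\widetilde T$ is the diagonal torus of $\Sp_{2n}$ with coordinates $t_1,\dots,t_n$. The group $W=\Cyc_2^n\rtimes\Sym_n$ permutes and inverts the $t_i$. It acts on the coordinates $y_1,\dots,y_n$ of $\ft$ by permutations and changes of signs. Put
$$u_i=\frac{t_i-1}{t_i+1}.$$
Then $W$ acts on the $u_i$ by permutations and changes of signs as well, and $\kk(T)$ is the subfield of $\kk(u_1,\dots,u_n)$ fixed by the involution
$$\iota\colon(u_1,\dots,u_n)\longmapsto(u_1^{-1},\dots,u_n^{-1}).$$

\subsection{The lower bound}

Here we consider all monomial valuations at once. For odd $n$ this gains a factor $2$ over the choice of a single coset of a subtorus.

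\begin{lemma}\label{le2}
Suppose that there is a dominant $W$-equivariant rational map $T\dashrightarrow\ft$ of degree $d$. Then there is a continuous $\Sym_n$-equivariant map $\Phi\colon\RR^n\to\RR^n$ such that $\Phi(-a)=\Phi(a)$ and every fibre of $\Phi$ has at most $2d$ points.
\end{lemma}
\begin{proof}
The field $\kk(\ft)=\kk(y_1,\dots,y_n)$ is embedded into $\kk(u_1,\dots,u_n)$ as a subfield of index $2d$ on which $\iota$ acts trivially. For any $a\in\RR^n$, formula~\eqref{eq1} applied to Laurent polynomials defines a valuation $v_a$ of $\kk(u_1,\dots,u_n)$. Set
$$\Phi(a)=\big(v_a(y_1),\dots,v_a(y_n)\big).$$
Each coordinate of $\Phi$ is a difference of two minima of finitely many linear forms, so $\Phi$ is continuous. It is $\Sym_n$-equivariant, because $\Sym_n$ permutes the $u_i$ and the $y_i$ in the same way. It is even, because $v_{-a}=v_a\circ\iota$.

Given $a$, replace $u_i$ by $u_i^{-1}$ whenever $a_i<0$. Then $v_a$ becomes a monomial valuation with non-negative weights at the origin of $\Aff^n$. Lemma~\ref{le1}, applied to the group of changes of signs, shows that $\Phi(a)$ determines the restriction of $v_a$ to $\kk(\ft)$. So different points of a fibre of $\Phi$ give different extensions of one valuation of $\kk(\ft)$, and there are at most $2d$ of these.
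\end{proof}

\begin{lemma}\label{le3}
Let $\Phi\colon\RR^n\to\RR^n$ be a continuous $\Sym_n$-equivariant map such that $\Phi(-a)=\Phi(a)$. Then some fibre of $\Phi$ has at least $2\binom{n-1}{\lfloor n/2\rfloor}$ points.
\end{lemma}
\begin{proof}
Put $m=\lfloor n/2\rfloor$, and let $\sigma\in\Sym_n$ exchange $i$ with $m+i$ for $1\le i\le m$. We write $c^{[m]}$ for a string of $m$ coordinates equal to $c$.

Let $n=2m$ and $a=(1^{[m]},(-1)^{[m]})$. The vector $\Phi(a)$ is fixed by $\Sym_m\times\Sym_m$. It is also fixed by $\sigma$, since $\sigma a=-a$. So all its coordinates are equal, and $\Phi$ is constant on the $\Sym_n$-orbit of $a$. This orbit has $\binom{2m}{m}=2\binom{2m-1}{m}$ points.

Let $n=2m+1$. For $0\le\theta\le\pi$ put
$$a(\theta)=\big((\cos\theta+1)^{[m]},\ (\cos\theta-1)^{[m]},\ \sin\theta\big).$$
By equivariance, $\Phi(a(\theta))=(f(\theta)^{[m]},g(\theta)^{[m]},h(\theta))$ with continuous $f$, $g$ and $h$. Since $a(\pi)=-\sigma a(0)$, the function $f-g$ takes opposite values at $0$ and $\pi$. Hence it vanishes at some $\theta$. For $a=a(\theta)$ the vector $\Phi(a)$ is fixed by $\Sym_{2m}$, so the fibre through $a$ contains the $\Sym_{2m}$-orbits of $a$ and $-a$. Each of them has $\binom{2m}{m}$ points. They are distinct, because the $\Sym_{2m}$-invariant pair
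$$(a_1+\dots+a_{2m},\ a_n)=(2m\cos\theta,\ \sin\theta)$$
is nonzero and changes its sign together with $a$.
\end{proof}

Lemmas~\ref{le2} and~\ref{le3}, together with Theorem~\ref{thLPR}(1), give the lower bound.

\begin{propos}\label{prC1}
One has $\Cay(\PSp_{2n})\ge\binom{n-1}{\lfloor n/2\rfloor}$.
\end{propos}

\begin{remark}
Lemma~\ref{le3} is sharp for $n=2m+1$. Let $\mu$ be the median of $a_1,\dots,a_n$ and put $\Phi_i(a)=|a_i-\mu|+|\mu|$. The vector $\Phi(a)$ determines $|\mu|$ and all the numbers $|a_i-\mu|$. Fix an index for which the last number is zero. Then $a$ is recovered from the sign of $\mu$ and from a division of the other $2m$ indices into an upper and a lower half. So the fibres have at most $2\binom{2m}{m}$ points.
\end{remark}

\subsection{Upper bounds}

We use the map $g\mapsto(g-g^{-1})/\operatorname{tr}g$. Up to a constant, its numerator is the Kostant--Michor map~\cite{KM} of the standard representation. Division by the trace is the device used for $\PGL_n$ in~\cite{LPR1}.

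\begin{propos}\label{prC2}
There is a dominant $W$-equivariant rational map $T\dashrightarrow\ft$ of degree at most $2^{n-1}$. For even $n$ its degree is at most $2^{n-1}-\frac12\binom{n}{n/2}$.
\end{propos}
\begin{proof}
Put $z_i=t_i+t_i^{-1}$ and $z=z_1+\dots+z_n$. The formulas
$$y_i=\frac{t_i-t_i^{-1}}{z}$$
define a $W$-equivariant morphism from the open set $\{z\neq0\}\subset\widetilde T$ to $\ft$. It is invariant under $t\mapsto-t$. Its differential at the identity is invertible, so it is dominant.

Let $y\in\ft$ be a general point. Since $t_i^{\pm1}=\frac12(z_i\pm zy_i)$, the fibre over $y$ is identified with the set of solutions $(z_1,\dots,z_n)$ of the system
$$z_i^2=4+y_i^2(z_1+\dots+z_n)^2,\qquad i=1,\dots,n,$$
for which $z\neq0$. The fibre is finite, so these solutions are isolated. By B\'ezout's theorem the system has at most $2^n$ isolated solutions. For even $n$ it also has exactly $\binom{n}{n/2}$ solutions with $z=0$, namely those with $z_i=\pm2$ and equally many signs of each kind. They are isolated too, and do not belong to the fibre. Passing from $\widetilde T$ to $T$ divides the degree by $2$.
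\end{proof}

For $n=2$ the two bounds give $\Cay(\PSp_4)=1$, in agreement with the isomorphism $\PSp_4\simeq\SO_5$. For $n=4$ they give $3\le\Cay(\PSp_8)\le5$. For $n=3$ there is a better map.

\begin{propos}\label{prC3}
One has $\Cay(\PSp_6)=2$.
\end{propos}
\begin{proof}
By Proposition~\ref{prC1} it suffices to construct a map of degree at most $2$. Let $\chi$ be the character of $W$ that sends a signed permutation to the product of its signs. The functions
$$\tau=\frac{y_1y_2y_3}{y_1^2+y_2^2+y_3^2},\qquad
\lambda=\frac{u_1u_2u_3(u_1^2+u_2^2+u_3^2)}{u_1^2u_2^2+u_1^2u_3^2+u_2^2u_3^2}$$
are homogeneous of degree $1$ and transform by $\chi$. Hence $y\mapsto([y],\tau)$ and $u\mapsto([u],\lambda)$ are equivariant birational maps from $\ft$ and from $\widetilde T$ to $\PP^2\times\Aff^1$, where $W$ acts on $\PP^2$ by signed permutations and on $\Aff^1$ by $\chi$. Note that $\lambda\circ\iota=\lambda^{-1}$.

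Consider the rational self-map $\xi=(\xi_1:\xi_2:\xi_3)$ of $\PP^2$ given by
$$\xi_1=u_1(u_2^2-u_3^2),\qquad\xi_2=u_2(u_3^2-u_1^2),\qquad\xi_3=u_3(u_1^2-u_2^2).$$
It is $W$-equivariant. It is $\iota$-invariant, because $\xi_i\circ\iota=-\xi_i/(u_1u_2u_3)^2$. The identities
$$\xi_1u_1+\xi_2u_2+\xi_3u_3=0,\qquad\xi_1u_2u_3+\xi_2u_1u_3+\xi_3u_1u_2=0$$
show that the fibre of $\xi$ through a general point lies in the intersection of a line with a smooth conic. So $\xi$ is dominant of degree at most $2$.

The map $([u],\lambda)\mapsto(\xi([u]),\lambda+\lambda^{-1})$ is therefore dominant, $W$-equivariant and $\iota$-invariant, and its degree is at most $4$. It descends to a map $T\dashrightarrow\ft$ of degree at most $2$.
\end{proof}

\section{Case $D_n$}

Let $e_1,\dots,e_r$ be the standard orthonormal basis of $\QQ^r$, and put $\omega_r=\frac12(e_1+\dots+e_r)$. Let $Q_r\subset\ZZ^r$ consist of the vectors with even sum of coordinates, and set
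$$P_r=\ZZ^r+\ZZ\omega_r,\qquad Q_r^+=Q_r+\ZZ\omega_r\quad(r\text{ even}).$$
The roots of $D_r$ are $\pm e_i\pm e_j$, and $W(D_r)$ is generated by permutations and by changes of an even number of signs. The cocharacter lattices of $\PSO_{2n}$ and $\HSpin_{2n}$ are $P_n$ and $Q_n^+$ respectively.

\begin{lemma}\label{le4}
Let $m\ge2$ be even and $x=\frac12(e_1+\dots+e_m)\in\QQ^{2m}$. Assume that either $M=P_{2m}$, or $m\ge4$ and $M=Q_{2m}^+$. Then the stabilizer of $x+M$ in $W(D_{2m})$ acts irreducibly on $\kk^{2m}$, and the orbit of $x+M$ has length at least $\frac12\binom{2m}{m}$.
\end{lemma}
\begin{proof}
Let $H$ be the stabilizer. If $M=P_{2m}$, then $H$ contains all changes of an even number of signs. If $M=Q_{2m}^+$, then $H$ contains those that change an even number of signs in each half of the coordinates. Under our assumptions on $m$, in both cases this diagonal subgroup acts on $e_1,\dots,e_{2m}$ by pairwise different characters. So every $H$-invariant subspace is a coordinate subspace.

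The group $H$ contains $\Sym_m\times\Sym_m$. It also contains the permutation $\sigma$ that exchanges the two halves, because $m$ is even and so
$$x-\sigma x=\omega_{2m}-(e_{m+1}+\dots+e_{2m})\in Q_{2m}^+\subset M.$$
Thus $H$ permutes the coordinate lines transitively, and irreducibility follows.

The orbit of $x$ contains the vectors $x_I=\frac12\sum_{i\in I}e_i$ with $|I|=m$. The difference $x_I-x_J$ lies in $P_{2m}$ only if $J$ is $I$ or its complement. Since $M\subset P_{2m}$, this gives the required length.
\end{proof}

\begin{propos}\label{prD}
For every $n\ge4$ one has $\Cay(\PSO_{2n})\le2^{n-1}$. If $n$ is even, then $\Cay(\HSpin_{2n})\le2^n$. For even $n$ and $m=2\lfloor n/4\rfloor$, the number $\frac12\binom{2m}{m}$ is a lower bound for $\Cay(\PSO_{2n})$, and for $\Cay(\HSpin_{2n})$ if $n\ge6$.
\end{propos}
\begin{proof}
The maximal tori of $\PSO_{2n}$ and $\PSp_{2n}$ are both equal to $\widetilde T/\{\pm1\}$, compatibly with the inclusion $W(D_n)\subset W(C_n)$. So the first upper bound follows from Proposition~\ref{prC2}. The second one follows from the isogeny $\HSpin_{2n}\to\PSO_{2n}$ of degree $2$.

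For the lower bounds we apply Corollary~\ref{co2} to the $n$ orthogonal roots $e_{2i-1}\pm e_{2i}$. Let $E$ be spanned by $e_1,\dots,e_{2m}$, let $W_0=W(D_{2m})$, and let $M$ be the projection of $L$ to $E$. Since $m$ is even, the chosen roots take integer values on the vector $x$ of Lemma~\ref{le4}. We have $M=P_{2m}$, unless $G=\HSpin_{2n}$ and $n=2m$. In the latter case $M=Q_{2m}^+$, and $m\ge4$ because $n\ge6$. So Lemma~\ref{le4} applies in every case.
\end{proof}

The condition $n\ge6$ cannot be dropped, since $\HSpin_8\simeq\SO_8$ is a Cayley group.

\begin{proof}[Proof of Corollary~\ref{co1}]
A simple group of rank $n\ge9$ is classical. The groups $\PGL_{n+1}$, $\SO_{2n+1}$, $\Sp_{2n}$ and $\SO_{2n}$ are Cayley~\cite{LPR1}. By Theorem~\ref{thLPR}(2), the Cayley degree is at most $n+1$ in type $A_n$ and at most $2$ for the spin groups. For the remaining groups it is at most $2^n$ by Propositions~\ref{prC2} and~\ref{prD}. On the other hand, Proposition~\ref{prC1} and the inequality $\binom{2m}{m}\ge4^m/(2\sqrt m)$ give $\Cay(\PSp_{2n})\ge2^{n-1}/\sqrt{2n}$.
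\end{proof}

\section{Cases $F_4$, $E_7$ and $E_8$}

\begin{propos}\label{prE}
One has $\Cay(G)\ge3$ if $G$ is of type $F_4$ or $E_7$, and $\Cay(G)\ge135$ if $G$ is of type $E_8$.
\end{propos}
\begin{proof}
In each case we specify the data for Corollary~\ref{co2}.

The roots of $F_4$ are $\pm e_i\pm e_j$, $\pm e_i$ and $\frac12(\pm e_1\pm e_2\pm e_3\pm e_4)$, and its coroots generate $L=Q_4$. Take the orthogonal roots $e_1,\dots,e_4$, and put $E=L_\QQ$, $W_0=W$, $M=L$ and $x=e_1$. The stabilizer of $x+L$ contains all signed permutations, so it is irreducible. The orbit of $x$ consists of the short roots, which represent the three nonzero classes of $P_4/Q_4$.

For $E_8$ we have $L=Q_8^+$, and the roots are the vectors of $L$ of square $2$. Take the orthogonal roots $e_{2i-1}\pm e_{2i}$, and again put $E=L_\QQ$, $W_0=W$, $M=L$ and $x=e_1$. The stabilizer of $x+L$ contains the irreducible group $W(D_8)$. It permutes the shortest vectors of $x+L$, which are the $\pm e_i$, and so it consists of signed permutations. A signed permutation preserves $L$ only if it changes an even number of signs. Hence the stabilizer equals $W(D_8)$, and the orbit has length
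$$\frac{|W(E_8)|}{|W(D_8)|}=\frac{696729600}{2^7\cdot8!}=135.$$

We realize $E_7$ as the set of roots of $E_8$ orthogonal to $e_7+e_8$. Take the orthogonal roots
$$e_1\pm e_2,\qquad e_3\pm e_4,\qquad e_5\pm e_6,\qquad e_7-e_8.$$
Let $E$ be spanned by $e_1,\dots,e_4$, let $W_0=W(D_4)$, and let $M$ be the projection of $L$ to $E$. The roots of $D_4$ take integer values on $L$, so $M\subset P_4$. For both groups of type $E_7$, the lattice $L$ contains the coroots $e_i+e_5$ with $i\le4$ and $\frac12(1,1,1,1,1,-1,1,-1)$. Their projections generate $P_4$. Thus $M=P_4$, and we conclude by Lemma~\ref{le4} with $m=2$.
\end{proof}

\section{Case $B_n$}

The Cayley degrees of the simple groups of this type are known from~\cite{LPR2}. We compute them for products of spin groups, where Corollary~\ref{co2} turns out to be sharp. The inequality of Theorem~\ref{thLPR}(3) can be strict for reductive groups: $\Cay(G_2)=2$, whereas the product of $G_2$ with a two-dimensional torus is a Cayley group~\cite{LPR1,LPR2}.

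\begin{propos}\label{prB}
If $n_1,\dots,n_s\ge4$, then
$$\Cay(\Spin_{2n_1+1}\times\dots\times\Spin_{2n_s+1})=2^s.$$
\end{propos}
\begin{proof}
The upper bound follows from Theorem~\ref{thLPR}, since the groups $\SO_{2n_j+1}$ are Cayley.

The group $\Spin_{2n+1}$ has roots $\pm e_i\pm e_j$ and $\pm e_i$, and $L=Q_n$. For $n\ge4$ take the orthogonal roots $e_1\pm e_2$, $e_3\pm e_4$, $e_5,\dots,e_n$. Let $E$ be spanned by $e_1,\dots,e_4$, let $W_0$ be the group of all signed permutations of these four vectors, and put $M=L\cap E=Q_4$ and $x=\omega_4$. The chosen roots take integer values on $x$. The stabilizer of $x+M$ in $W_0$ is $W(D_4)$, which is irreducible and has index $2$. The last assertion of Corollary~\ref{co2} now gives the lower bound $2^s$.
\end{proof}

\end{document}
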